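\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\F{\mathbb F}
\newcommand{\fI}{\widehat{\mathfrak I}}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Homology cobordism modulo Seifert spaces]{On an infinite rank summand of the homology cobordism group modulo Seifert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotient of the homology cobordism group by the subgroup generated by the Seifert homology spheres has a direct summand isomorphic to $\Z^\infty$. The summand is spanned by links of normal surface singularities, obtained by $(-1)$-surgery along connected sums of three algebraic knots. Their invariants are computed from the semigroups of the knots.
\end{abstract}

\maketitle

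\section{Introduction}

Let $\Theta$ be the smooth homology cobordism group of oriented integral homology 3-spheres, and let $\Theta_{SF}$ be the subgroup generated by the Seifert fibered ones. This article shows that $\Theta/\Theta_{SF}$ has a direct summand $\Z^\infty$. A basis of the summand is given by the manifolds
$$M_n:=S^3_{-1}(T_{2n,2n+1}\,\#\,T_{2n,2n+1}\,\#\,T_{2n+2,2n+3}),\qquad n\geq 2,$$
each of which is the link of a normal surface singularity. The statement remains true if $\Theta_{SF}$ is replaced by the subgroup $\Theta_{AR}\supset\Theta_{SF}$ generated by the almost rational plumbed homology spheres.

Dai, Hom, Stoffregen and Truong \cite{DHST} constructed homomorphisms $\phi_k:\Theta\to\Z$ ($k\geq1$) which split off a summand $\Z^\infty$ of $\Theta$ itself; one more homomorphism was added by Rostovtsev \cite{Ro}. That summand is spanned by Brieskorn spheres, so it disappears in the quotient, and no non-trivial combination of the $\phi_k$ vanishes on $\Theta_{SF}$. Hendricks, Hom, Stoffregen and Zemke proved that $\Theta/\Theta_{SF}\neq0$ \cite{HHSZ1}, and then that it contains a {\em subgroup} $\Z^\infty$ \cite{HHSZ2}. This is the result closest to ours. As far as we know, the existence of a {\em summand} of infinite rank has remained open (see \cite{Sa} for a survey of this circle of problems). Recently Mares, Nozaki and Taniguchi \cite{MNT} showed that even the graph homology spheres fail to generate $\Theta$. Our examples go in the other direction: the summand already appears among the negative definite plumbed manifolds, whereas \cite{HHSZ1,HHSZ2} use sums of torus knots of both signs.

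The computation follows the idea of N\'emethi's article \cite{NSurg}. There the Floer homology of a negative surgery along an algebraic knot is reduced to a weight function on an interval, whose values count elements of the semigroup of the knot. Its sublevel sets form a graded root, which is symmetric if the manifold is a homology sphere. For a connected sum the interval becomes a box, with one coordinate for each knot; for lattice cohomology this was developed in \cite{NR,BN}. We study the box together with its central symmetry. For three knots one can ask at which levels the sublevel sets begin to carry a symmetric circle, a symmetric 2-sphere, and the centre. We choose the semigroups so that the first two of these levels are adjacent, while the third is far above them. (Weighted cell complexes with an involution were used for sums of Seifert spaces by Dai \cite{Dai}, and the involution for sums of two algebraic knots was studied by Borodzik and Hom \cite{BH}.) To detect this pattern additively we show that each $\phi_k$ is a sum of finer homomorphisms $\phi_{k,n}$, $n\geq k$, and that those with $n>k$ vanish on $\Theta_{AR}$.

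The manifolds and their weight functions are introduced in section 2. Section 3 contains the algebraic language needed for the main theorem, which is stated in section 4. Section 5 lists the results from Floer theory that we use. The proof has two independent parts: the additivity of $\phi_{k,n}$ (section 6) and the determination of the class of $M_n$ (section 7). We end with two examples.

\section{The manifolds $S^3_{-1}(K_1\#\cdots\#K_\nu)$}

\subsection{Algebraic knots and semigroups.}\label{semi}
Let $K\subset S^3$ be the link of a singular irreducible plane curve germ, with semigroup $\Gamma\subset\N$ and $\delta=\#(\N\setminus\Gamma)$; cf. \cite[\S2]{NSurg}. An integer $\gamma$ lies in $\Gamma$ exactly when $2\delta-1-\gamma$ does not. Put
$$\tau(\gamma):=\#\{\gamma'\in\Gamma\,:\,\gamma'<\gamma\},$$
and let $0=\gamma_0<\gamma_1<\cdots<\gamma_s=2\delta$ be the elements $\gamma\in\Gamma$ with $\gamma-1\notin\Gamma$.

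\subsection{Definition of the function $\beta_K$.}\label{beta}
Let $I_K$ be an interval subdivided into $s$ edges. We label its cells consecutively by the integers $u=-s,\ldots,s$. Thus $u$ is a vertex if $u\equiv s \pmod 2$; otherwise it is an edge with end-points $u\pm1$. Set
$$\beta_K(u):=\tau(\gamma_{\lceil (u+s)/2\rceil}).$$
This function is non-decreasing, and $\beta_K(-s)=0$. For an edge $u$ one has $\beta_K(u-1)<\beta_K(u)=\beta_K(u+1)$.

\subsection{The torus knot $T_{2n,2n+1}$.}\label{torus}
Here $\Gamma$ is generated by $2n$ and $2n+1$, so it is the union of the blocks $\{2nk,\ldots,2nk+k\}$, $k\geq0$. Hence $s=2n-1$, $\gamma_k=2nk$ and $\tau(\gamma_k)=k(k+1)/2$. The vertices of $I_K$ have odd labels, the edges have even labels, and
$$\beta_K(u)=\frac{n(n+1)}2+nt+\frac{t(t+1)}2,\qquad\mbox{where } t=\lfloor u/2\rfloor.$$

\subsection{The plumbing graph.}\label{graph}
Let $K_1,\ldots,K_\nu$ be algebraic knots. The manifold $M=S^3_{-1}(K_1\#\cdots\#K_\nu)$ is an integral homology sphere with the following plumbing graph (see \cite{NSurg} for $\nu=1$, and \cite{NR} in general). Take the minimal embedded resolution graphs of the $\nu$ germs, and join their $(-1)$-vertices to one new vertex. Its Euler number is $-1-\sum_km_k$, where $m_k$ is the multiplicity of the $k$-th germ along its $(-1)$-curve. Blowing down the resolution graphs leaves the form $\langle-1\rangle$. So the graph is negative definite, and by Grauert's criterion $M$ is the link of a normal surface singularity.

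A negative definite plumbing tree of spheres is {\em almost rational} ($AR$) if it becomes rational after the Euler number of a single vertex is decreased \cite{NInv}. Negative definite star-shaped graphs are $AR$, hence $\Theta_{SF}\subset\Theta_{AR}$.

\section{Almost $\iota$-complexes and weighted cell complexes}

\subsection{Definitions.}\label{def} \cite{DHST}
Write $\F=\Z/2$ and $\deg U=-2$. An {\em almost $\iota$-complex} is a pair $(C,\iota)$, where

(a) $C$ is a finitely generated free graded chain complex over $\F[U]$, and $H_*(C)/\mbox{torsion}$ has rank one;

(b) $\iota$ is an $\F[U]$-linear endomorphism of degree zero, which commutes with $\partial$ modulo $U$ and induces an involution of $H_*(C/UC)$.

It is {\em normalized} if the generator of $H_*(C)/\mbox{torsion}$ has degree zero. This can always be achieved by a shift.

A {\em morphism} is an $\F[U]$-linear chain map of degree zero which respects the involutions of $H_*(C/UC)$. (Since $\F$ is a field, this is the same as commuting with $\iota$ up to homotopy modulo $U$.) A morphism is {\em local} if it is non-zero on $H_*(C)/\mbox{torsion}$. Two complexes are {\em locally equivalent} if there are local morphisms in both directions. The local equivalence classes of normalized complexes form an abelian group $\fI$. The sum is $(C\otimes C',\iota\otimes\iota')$, and the inverse is the dual complex with the transposed map.

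\subsection{Standard complexes.}\label{std}
Fix $r\geq0$, signs $a_1,\ldots,a_r$ and non-zero integers $b_1,\ldots,b_r$. The {\em standard complex} $S(a_1,b_1,\ldots,a_r,b_r)$ has a basis $x_0,\ldots,x_{2r}$ with $\deg x_0=0$. With the notation $\omega:=1+\iota$, it is defined by
$$\begin{array}{llll}
\omega x_{2i-2}=x_{2i-1}&\mbox{if } a_i=-,\qquad&\omega x_{2i-1}=x_{2i-2}&\mbox{if } a_i=+,\\[1mm]
\partial x_{2i}=U^{b_i}x_{2i-1}&\mbox{if } b_i>0,&\partial x_{2i-1}=U^{-b_i}x_{2i}&\mbox{if } b_i<0.
\end{array}$$
All other values of $\omega$ and $\partial$ on basis elements are zero. We write $X_\ell:=S(-,\ell)$ for $\ell\geq1$.

\subsection{Theorem.}\label{dhst} (\cite{HM,HMZ} for (a), \cite{DHST} for (b) and (c).) {\em

(a) For a $\Z/2$-homology sphere $Y$, let $\hh(Y)\in\fI$ be the class of the normalized involutive Heegaard Floer complex $(CF^-(Y),\iota)$ in the spin structure. Then $\hh$ is additive under connected sum and invariant under $\Z/2$-homology cobordism. In particular, it defines a homomorphism $\Theta\to\fI$.

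(b) Each class of $\fI$ contains exactly one standard complex.

(c) For each $k\geq1$, the function $\phi_k:=\#\{i:b_i=k\}-\#\{i:b_i=-k\}$ is a homomorphism $\fI\to\Z$.}

\subsection{Weighted cell complexes.}\label{wcc}
Let $X$ be a finite contractible regular cell complex with a cellular involution $J$. A {\em weight} is a $J$-invariant function $w$ from the cells to $\N$, with minimum $0$, such that $w(u')\leq w(u)$ whenever $u'$ is a face of $u$. Let
$$C(X,w)\subset C_*(X;\F)\otimes\F[U,U^{-1}]$$
be the $\F[U]$-subcomplex with basis $U^{w(u)}u$, where $u$ runs over the cells. Together with $J$, it is a normalized almost $\iota$-complex.

Suppose that a chain map $C_*(X;\F)\to C_*(X';\F)$ sends vertices to vertices, and each cell $u$ to a sum of cells of weight at most $w(u)$. Then it induces a chain map $C(X,w)\to C(X',w')$ of degree zero, which is non-zero on homology modulo torsion.

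\subsection{Examples.}\label{ex}
(1) If $X$ is an interval, the components of the sublevel sets of $w$ form a graded root, as in \cite[\S3]{NSurg}.

(2) Let $D^r$ be the $r$-ball with the antipodal map. Its cells are the hemispheres $e_k^\pm$ ($0\leq k<r$) and the interior $e_r$. Give the $k$-cells the weight $\lambda_k$, where $0=\lambda_0<\cdots<\lambda_r$. The basis
$$x_{2k}=U^{\lambda_k}e_k^+,\quad x_{2k+1}=U^{\lambda_k}(e_k^++e_k^-)\quad(k<r),\qquad x_{2r}=U^{\lambda_r}e_r$$
identifies $(C(D^r,\lambda),J)$ with $S(-,\lambda_1-\lambda_0,\ldots,-,\lambda_r-\lambda_{r-1})$.

(3) For algebraic knots $K_1,\ldots,K_\nu$ consider the box $R:=I_{K_1}\times\cdots\times I_{K_\nu}$. Its cells are labelled by vectors $u=(u_1,\ldots,u_\nu)$. We put
$$Ju:=-u,\qquad \sigma(u):=\sum_ku_k,\qquad\beta(u):=\sum_k\beta_{K_k}(u_k),$$
$$w(u):=\min\{\beta(u),\beta(-u)\}.$$
By \ref{beta}, $w$ is a weight. It depends only on the semigroups of the knots.

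\section{The summand of $\Theta/\Theta_{SF}$}

\subsection{Definition.}\label{phikn}
For $1\leq k\leq n$ and $S=S(a_1,b_1,\ldots,a_r,b_r)$ set
$$\phi_{k,n}(S):=\sum\sign(b_i),\qquad\mbox{summed over the $i$ with $|b_i|=k$ and $\max_{j\geq i}|b_j|=n$.}$$
By \ref{dhst}(b) this is a function on $\fI$. On a fixed class only finitely many $\phi_{k,n}$ are non-zero, and $\phi_k=\sum_{n\geq k}\phi_{k,n}$. We abbreviate $\phi_{k,n}(\hh(Y))$ to $\phi_{k,n}(Y)$.

\subsection{Theorem.}\label{main} {\em

(a) Each $\phi_{k,n}:\fI\to\Z$ is a homomorphism.

(b) If $k<n$, then $\phi_{k,n}$ vanishes on $\Theta_{AR}$, hence on $\Theta_{SF}$.

(c) For every $n\geq2$, the singularity link $M_n$ of the introduction satisfies
$$\hh(M_n)=S\Big(-,\frac{3n(n+1)}2,\ -,1,\ -,n\Big).$$
Consequently, for $m,n\geq2$ the number $\phi_{1,m}(M_n)$ is $1$ if $m=n$, and $0$ otherwise.}

\vspace{2mm}

Parts (a) and (b) are proved in section 6, part (c) in section 7. First we draw the consequences.

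\subsection{Corollary.}\label{summand} {\em The classes of the manifolds $M_n$, $n\geq2$, form a basis of a direct summand $\Z^\infty$ in each of the groups $\Theta$, $\Theta/\Theta_{SF}$ and $\Theta/\Theta_{AR}$.}

\begin{proof} The homomorphism $(\phi_{1,n})_{n\geq2}:\Theta\to\bigoplus_{n\geq2}\Z$ factors through both quotients. It sends $M_n$ to the $n$-th basis vector, so mapping this vector to the class of $M_n$ defines a section.
\end{proof}

In particular, no non-trivial linear combination of the singularity links $M_n$ is homology cobordant to a connected sum of Seifert or $AR$ homology spheres, with any orientations.

\subsection{Corollary.} {\em The quotient of the smooth knot concordance group by the subgroup generated by all torus knots, Montesinos knots and quasi-alternating knots has a direct summand $\Z^\infty$, spanned by arborescent knots of determinant one.}

\begin{proof} By \ref{dhst}(a) and \ref{main}(a), evaluating $(\phi_{1,n})_{n\geq2}$ on the double branched cover gives a homomorphism on the concordance group. The cover of a quasi-alternating knot is an $L$-space \cite{OSbr}, so its class in $\fI$ is zero. The cover of a torus knot or a Montesinos knot is, up to orientation, given by a negative definite star-shaped graph. Its class is a combination of the $X_\ell$ by \ref{AR} below, and $\phi_{1,n}(X_\ell)=0$ for $n\geq2$. Finally, $M_n$ is plumbed along a tree of spheres, hence it is the double branched cover of an arborescent link. Since $H_1(M_n)=0$, this link is a knot of determinant one. Now argue as in \ref{summand}.
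\end{proof}

\section{Review of involutive Floer computations}

\subsection{Theorem.}\label{AR} (Dai--Stoffregen \cite{DS}, based on the graded roots of \cite{NInv} and on \cite{DM}.) {\em If a $\Z/2$-homology sphere $Y$ is given by an $AR$-graph, then $\hh(Y)$ is an integral linear combination of the classes $X_\ell$, $\ell\geq1$.}

\subsection{Knot complexes.}\label{knots}
For a knot $K\subset S^3$, let $CFK^\infty(K)$ be its knot Floer complex over $\F[U,U^{-1}]$. It has two filtrations $(i,j)$, each lowered by one by $U$, and it carries the map $\iota_K$ of \cite{HM}. In a filtered basis write $\partial=\sum\partial_{ab}$, where $\partial_{ab}$ lowers the filtrations by $(a,b)$, and put $\Phi:=\sum_{a\ \rm odd}\partial_{ab}$ and $\Psi:=\sum_{b\ \rm odd}\partial_{ab}$. We use three facts. The first two hold up to filtered homotopy equivalence compatible with $\iota_K$.

\vspace{1mm}

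(a) An algebraic knot $K$ is an $L$-space knot \cite{He}, so $CFK^\infty(K)$ is the staircase determined by its Alexander polynomial $(1-t)\sum_{\gamma\in\Gamma}t^\gamma$ (\cite{OSlens}, cf. \cite{BL}). In the notation of \ref{beta} this is $C_*(I_K;\F)\otimes\F[U,U^{-1}]$, with the cell $u$ in filtration level $(\beta_K(-u),\beta_K(u))$. The mirror image of $K$ has the dual complex. For both knots $\iota_K$ is the reflection $u\mapsto-u$ \cite[\S7]{HM}.

(b) One has $CFK^\infty(K\#K')=CFK^\infty(K)\otimes CFK^\infty(K')$, and by \cite{Ze}
$$\iota_{K\#K'}=(1+U^{-1}\Phi\otimes\Psi)\circ(\iota_K\otimes\iota_{K'}).$$

(c) For every knot $K$, the class $\hh(S^3_{+1}(K))$ is represented, up to a shift, by the subcomplex $A_0^-(K):=\{i\leq0,\ j\leq0\}$ with the restriction of $\iota_K$ \cite{HHSZ1}.

\subsection{Proposition.}\label{box} {\em Let $M$ be as in \ref{graph} with $\nu\leq3$, and let $(R,w)$ be as in \ref{ex}(3). Then $\hh(M)$ is represented by $(C(R,w),J+\eta)$, where $\eta$ is the restriction of an $\F[U,U^{-1}]$-linear map with the following property. For each cell $u$, $\eta(u)$ is a (possibly empty) sum of terms $U^{-1}u'$, where $Ju'$ is a face of $u$ of codimension two and $\sigma(u')=-\sigma(u)$.}

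\begin{proof} Let $K^m$ be the mirror image of $K_1\#\cdots\#K_\nu$, so that $-M=S^3_{+1}(K^m)$. By \ref{knots}(a) and (b), $CFK^\infty(K^m)$ has a basis $u^*$ dual to the cells of $R$, and $u^*$ has filtration level $(-\beta(-u),-\beta(u))$. Hence $A_0^-(K^m)$ has the basis $U^{-w(u)}u^*$, and its $\F[U]$-dual is $C(R,w)$. By \ref{knots}(c), this dual, with the transpose of $\iota_{K^m}$, represents $\hh(M)$.

Let $\Phi_k$ and $\Psi_k$ be the operators of the staircase of $K_k$, acting on the $k$-th factor. Their transposes are the operators of the dual staircase. On a tensor product $\Phi$ is $\Phi\otimes1+1\otimes\Phi$. So, by repeated use of \ref{knots}(b), the transpose of $\iota_{K^m}$ is $J+\eta$ with
$$\eta=U^{-1}J\sum_{k<l}\Phi_k\Psi_l.$$
(The remaining terms lower the dimension of a cell by four, so they vanish.) By \ref{beta}, the component $u\mapsto u+1$ of the differential of a staircase preserves $j$, and the component $u\mapsto u-1$ preserves $i$. Thus $\Phi_k\Psi_l(u)$ is either zero, or the face of $u$ obtained by raising $u_k$ by one and lowering $u_l$ by one. This face has the same value of $\sigma$ as $u$.
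\end{proof}

\section{The first part of the proof: the additivity of $\phi_{k,n}$}

\subsection{The two ends of a standard complex.}
The complexes of this section are shifts of standard complexes and their tensor products. They satisfy $\partial\equiv0$ modulo $U$, so a morphism between them commutes with $\iota$ modulo $U$. Let $H_\omega(C)$ be the homology of $C/UC$ with respect to $\omega=1+\iota$; this invariant is also used in \cite{DHST}.

For a standard complex $S$, the $\F[\Z/2]$-module $S/US$ is the direct sum of a free module and the trivial module spanned by the last basis element $x_{2r}$. The tensor product of a free module with any module is free. Hence $H_\omega(S)$ and $H_\omega(S_1\otimes S_2)$ are one-dimensional. They are generated by the last basis element, respectively by the product of the two last basis elements. On the other hand, $H_*(S)/\mbox{torsion}$ is generated by the first basis element $x_0$.

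\subsection{Lemma.}\label{ends} {\em A morphism $f:S\to S$ of a standard complex is local if and only if it is non-zero on $H_\omega(S)$.}

\begin{proof} Let $c_i$ be the coefficient of $x_i$ in $f(x_i)$. For degree reasons $c_i\in\F$. Assume that $\partial x_i=U^bx_j$. Then $x_j$ occurs in the boundary of no other basis element. Comparing the coefficients of $x_j$ in $\partial f(x_i)=f(\partial x_i)$ gives $c_i=c_j$. If $\omega x_i=x_j$, the same argument modulo $U$ gives $c_i=c_j$. Any two consecutive basis elements are related in one of these ways, so $c_0=c_{2r}$. Finally, $f$ acts by $c_0$ on $H_*(S)/\mbox{torsion}$, and by $c_{2r}$ on $H_\omega(S)$.
\end{proof}

\subsection{Tails.}\label{tails}
Fix $N\geq1$ and $S=S(a_1,b_1,\ldots,a_r,b_r)$. Let $p$ be the largest index with $|b_p|\geq N$, and put $p=0$ if there is none. Define
$$\tail_N(S):=S(a_{p+1},b_{p+1},\ldots,a_r,b_r).$$
By \ref{dhst}(b) this gives a map $\tail_N:\fI\to\fI$.

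Let $S'$ be the shifted copy of $\tail_N(S)$ with basis $x_{2p},\ldots,x_{2r}$, graded as in $S$. Let $\kappa:S'\to S$ and $\pi:S\to S'$ be the inclusion and the projection given by the bases. They commute with $\iota$ and induce isomorphisms on $H_\omega$. The only relation of \ref{std} linking these basis elements to the others has coefficient $U^{|b_p|}$. Therefore $\kappa$ and $\pi$ commute with $\partial$ modulo $U^N$.

Call a complex {\em $N$-small} if it is the direct sum of a shifted copy of $\F[U]$ and a complex on which multiplication by $U^{N-1}$ is null-homotopic. Multiplication by $U^b$ is null-homotopic on the two-term complex $\partial x=U^by$, so $S'$ is $N$-small. If $C$ and $C'$ are $N$-small, then so are $C\otimes C'$ and $\Hom_{\F[U]}(C,C')$.

\subsection{Lemma.}\label{lift} {\em Let $C$ and $C'$ be $N$-small, and let $F:C\to C'$ be an $\F[U]$-linear map of degree zero which commutes with $\partial$ modulo $U^N$. Then there is a chain map $\tilde F:C\to C'$ of degree zero with $\tilde F\equiv F$ modulo $U$.}

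\begin{proof} Let $d$ be the differential of the free complex $\Hom_{\F[U]}(C,C')$, and write $dF=U^Nh$. Then $dh=0$, and the homology class of $h$ is torsion. Since this complex is $N$-small, its torsion classes are killed by $U^{N-1}$. So $U^{N-1}h=dk$ for some $k$, which we may take homogeneous of degree two. Put $\tilde F:=F+Uk$.
\end{proof}

\subsection{Proposition.}\label{tailhom} {\em The map $\tail_N:\fI\to\fI$ is a homomorphism.}

\begin{proof} Let $S_1,S_2,S_3$ be standard complexes, and let $f:S_3\to S_1\otimes S_2$ and $g:S_1\otimes S_2\to S_3$ be local morphisms. By \ref{ends}, $gf$ is non-zero on $H_\omega(S_3)$. As both $\omega$-homologies are one-dimensional, $f$ and $g$ induce isomorphisms on $H_\omega$. With the notation of \ref{tails}, consider
$$F:=(\pi_1\otimes\pi_2)\,f\,\kappa_3:\ S_3'\to S_1'\otimes S_2',\qquad
G:=\pi_3\,g\,(\kappa_1\otimes\kappa_2):\ S_1'\otimes S_2'\to S_3'.$$
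These maps have degree zero. They commute with $\iota$ modulo $U$ and with $\partial$ modulo $U^N$, and they induce isomorphisms on $H_\omega$.

By \ref{lift} they agree modulo $U$ with chain maps $\tilde F$ and $\tilde G$. So $\tilde F$ and $\tilde G$ are morphisms, and $\tilde G\tilde F$ is non-zero on $H_\omega(S_3')$. By \ref{ends}, now applied in the opposite direction, $\tilde G\tilde F$ is local. Therefore $\tilde F$ and $\tilde G$ induce mutually inverse isomorphisms on homology modulo torsion. In particular, the same shift normalizes $S_3'$ and $S_1'\otimes S_2'$. After this shift we have a local equivalence between $\tail_N(S_3)$ and $\tail_N(S_1)\otimes\tail_N(S_2)$.
\end{proof}

\subsection{Proof of \ref{main}(a) and (b).}
The entry $b_i$ survives in $\tail_N(S)$ exactly when $\max_{j\geq i}|b_j|<N$. Hence
$$\phi_{k,n}=\phi_k\circ\tail_{n+1}-\phi_k\circ\tail_n,$$
and (a) follows from \ref{tailhom} and \ref{dhst}(c). If $k<n$, then $\phi_{k,n}(X_\ell)=0$ for every $\ell$, because $X_\ell$ has a single entry $b_1$. So (b) follows from (a) and \ref{AR}.\qed

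\section{The second part of the proof: the class of $M_n$}

\subsection{Notations.}
Fix $n\geq2$ and put $(n_1,n_2,n_3):=(n,n,n+1)$. Let $(R,w)$ be the box of the three knots $K_k=T_{2n_k,2n_k+1}$. Its cells are the $u\in\Z^3$ with $|u_k|\leq2n_k-1$. The dimension of $u$ is the number of its even coordinates, and its faces of codimension one arise by changing one even coordinate by $\pm1$. We speak of vertices, edges, squares and cubes. A sum of cells always means a chain with coefficients in $\F$. Set
$$\lambda_0:=0,\qquad\lambda_1:=\frac{3n(n+1)}2,\qquad\lambda_2:=\lambda_1+1,\qquad\lambda_3:=\lambda_2+n.$$
With $t_k=\lfloor u_k/2\rfloor$, the formula of \ref{torus} gives
\begin{equation*}
\beta(u)=\lambda_3+n(t_1+t_2+t_3)+\frac{t_1(t_1+1)}2+\frac{t_2(t_2+1)}2+\frac{t_3(t_3+3)}2.\tag{1}
\end{equation*}
By \ref{box} and \ref{ex}(2), it is enough to construct local morphisms in both directions between $(C(R,w),J+\eta)$ and $(C(D^3,\lambda),J)$.

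\subsection{Lemma.}\label{est} {\em

(a) Every square has $w\geq2$.

(b) An edge $u$ with $\sigma(u)=0$ has $w(u)\geq\lambda_1$. If moreover $u_3=0$, then $w(u)\geq\lambda_2$.

(c) A cube $u$ with $\sigma(u)=0$ has $w(u)\geq\lambda_3-1$.

(d) The cells $u\in\{-1,0,1\}^3$ of the central cube $Q:=(0,0,0)$ have
$$w(u)=\lambda_3-\max\Big\{\sum_{k:\,u_k=-1}n_k,\ \sum_{k:\,u_k=1}n_k\Big\}.$$
Thus $w(Q)=\lambda_3$, the proper faces of $Q$ have $w\leq\lambda_2$, and its vertices have $w\leq\lambda_2-n$.}

\begin{proof} The hypotheses of (a), (b) and (c) are invariant under $J$, so it suffices to bound $\beta(u)$. By \ref{beta}, each even coordinate contributes at least $1$ to $\beta(u)$, which gives (a). In (1) the first two fractions are non-negative. The third is at least $-1$, and it is zero if $u_3=0$. If $\sigma(u)=0$, then $t_1+t_2+t_3$ equals $-1$ for an edge and $0$ for a cube. This gives (b) and (c).

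In (d) one has $t_k=-1$ if $u_k=-1$, and $t_k=0$ otherwise. So (1) reads $\beta(u)=\lambda_3-\sum_{u_k=-1}n_k$. For the last claim, note that a vertex of $Q$ has two equal coordinates.
\end{proof}

\subsection{The map from the ball to the box.}\label{mapf}
Let $c$ be the corner $(2n_1-1,2n_2-1,2n_3-1)$; it has weight $\beta(-c)=0$. Let $L$ be an edge path from $c$ to $(1,1,1)$ through cells with positive coordinates. Since $\beta$ is non-decreasing in each coordinate, the cells $u$ of $L$ satisfy
$$w(u)\leq\beta(-u)\leq\beta(-1,-1,-1)=\lambda_3-3n-1<\lambda_1.$$
On the boundary of $Q$ consider the chains
$$P:=(1,1,0)+(1,0,-1)+(0,-1,-1),\qquad D:=(1,0,0)+(0,-1,0)+(0,0,1).$$
Here $P$ is a path of three edges from $(1,1,1)$ to $(-1,-1,-1)$, and $D$ consists of the three squares of $Q$ at the vertex $(1,-1,1)$. One has
$$\partial D=P+JP,\qquad\partial Q=D+JD.$$
Therefore
$$f(e_0^+)=c,\qquad f(e_1^+)=L+P+JL,\qquad f(e_2^+)=D,\qquad f(e_3)=Q,$$
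together with $f(e_k^-)=Jf(e_k^+)$, define a chain map $C_*(D^3;\F)\to C_*(R;\F)$ which commutes with $J$. By \ref{est}(d), the edges of $P$ have weights $\lambda_3-2n$, $\lambda_3-n-1$ and $\lambda_3-2n-1$, all at most $\lambda_1$. The squares of $D$ have weight at most $\lambda_2$. So by \ref{wcc} we get a chain map $f:C(D^3,\lambda)\to C(R,w)$, which is non-zero on homology modulo torsion.

It remains to check that $\eta f\equiv0$ modulo $U$. The map $\eta$ kills vertices and edges. The element $\eta f(U^{\lambda_2}e_2^\pm)$ is a sum of terms $U^{\lambda_2-1}u'$ with $u'$ a vertex of $Q$, and $w(u')\leq\lambda_2-n\leq\lambda_2-2$. Similarly, $\eta f(U^{\lambda_3}e_3)$ is a sum of terms $U^{\lambda_3-1}u'$ with $u'$ an edge of $Q$, and $w(u')\leq\lambda_2\leq\lambda_3-2$. All these terms lie in $U\cdot C(R,w)$. Hence $f$ is a local morphism.

\subsection{The map from the box to the ball.}
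Consider the following sets of cells:
\begin{align*}
Z_0&:=\{\mbox{vertices $u$ with $\sigma(u)>0$}\},\\
Z_1&:=\{\mbox{edges $u$ with $\sigma(u)=0$, and either $u_3>0$, or $u_3=0$ and $u_1>0$}\},\\
Z_2&:=\{\mbox{squares $u$ with $\sigma(u)=1$, $u_3=0$ and $u_1>0$}\}.
\end{align*}
Each $Z_k$ is disjoint from $JZ_k$. Every vertex lies in $Z_0\cup JZ_0$, since $\sigma$ is odd on vertices. Every edge with $\sigma=0$ lies in $Z_1\cup JZ_1$, since on an edge $u_3=0$ forces $u_1$ to be odd. Define
$$g(u)=e_k^+\ \ (u\in Z_k),\qquad g(u)=e_k^-\ \ (u\in JZ_k),\qquad g(Q)=e_3,$$
and $g(u)=0$ for all other cells. Clearly $g$ commutes with $J$.

\subsection{Lemma.}\label{mapg} {\em The map $g:C_*(R;\F)\to C_*(D^3;\F)$ is a chain map, and it does not increase weights.}

\begin{proof} We verify $g(\partial u)=\partial g(u)$ in each dimension.

Let $u$ be an edge. Then $\sigma(u)$ is even, and $\sigma$ takes the values $\sigma(u)\pm1$ at the end-points. So both sides are $e_0^++e_0^-$ if $\sigma(u)=0$, and both are zero otherwise.

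Let $u$ be a square. Both sides vanish unless $\sigma(u)=\pm1$, and by symmetry we may assume $\sigma(u)=1$. Exactly two edges of $u$ have $\sigma=0$; they arise by lowering one of the two even coordinates. If $u_3\neq0$, their third coordinates are non-zero and have the same sign, so $g(\partial u)=0=\partial g(u)$. If $u_3=0$, one of them is $(u_1,u_2,-1)$, which is sent to $e_1^-$. The other is $(v,-v,0)$, where $v$ is the odd number among $u_1$ and $u_1-1$. It is sent to $e_1^+$ if $u_1>0$, and to $e_1^-$ otherwise. So $g(\partial u)=e_1^++e_1^-$ if $u\in Z_2$, and $g(\partial u)=0$ if not.

Let $u$ be a cube. By symmetry it suffices to show that the number of its faces in $Z_2$ is odd exactly when $u=Q$. There is no such face unless $u_3=0$ and $\sigma(u)\in\{0,2\}$. In these cases $u$ has two faces with $\sigma=1$ and third coordinate zero. If $\sigma(u)=2$, their first coordinates are $u_1-1$ and $u_1$. As $u_1$ is even, both or neither are positive. If $\sigma(u)=0$, their first coordinates are $u_1+1$ and $u_1$. Exactly one of them is positive if and only if $u_1=0$, that is, $u=Q$.

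For the weights we need $w\geq\lambda_k$ on $Z_k$, and $w(Q)\geq\lambda_3$. This is clear for $Z_0$, and follows from \ref{est}(b) and (d) for $Z_1$ and $Q$. A square in $Z_2$ has an edge $(v,-v,0)$, so its weight is at least $\lambda_2$ by \ref{est}(b).
\end{proof}

\subsection{Proof of \ref{main}(c).}
By \ref{mapg} and \ref{wcc}, $g$ induces a chain map $C(R,w)\to C(D^3,\lambda)$ which commutes with $J$ and is non-zero on homology modulo torsion. We check that $g\eta\equiv0$ modulo $U$ on each basis element $U^{w(u)}u$. Only squares and cubes matter.

If $u$ is a square, the image is a sum of terms $U^{w(u)-1}e_0^\pm$, and $w(u)-1>\lambda_0$ by \ref{est}(a). If $u$ is a cube with $\sigma(u)\neq0$, the edges in $\eta(u)$ have $\sigma\neq0$ by \ref{box}, so $g$ kills them. If $u$ is a cube with $\sigma(u)=0$, the image is a sum of terms $U^{w(u)-1}e_1^\pm$, and by \ref{est}(c)
$$w(u)-1\geq\lambda_3-2=\lambda_1+n-1>\lambda_1.$$
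Thus $g$ is a local morphism. Together with \ref{mapf}, this shows that
$$\hh(M_n)=S(-,\lambda_1,-,\lambda_2-\lambda_1,-,\lambda_3-\lambda_2)=S(-,\lambda_1,-,1,-,n).$$
The only entry of absolute value one is $b_2=1$, and $\max_{j\geq2}|b_j|=n$. This gives the values of $\phi_{1,m}(M_n)$.\qed

\section{Examples}

\subsection{Example.}
Take a single algebraic knot $K$. Then $R=I_K$ and $\eta=0$. The weight is zero at the two ends and is non-decreasing towards the centre. There it equals $\tau(\delta)=\#\{\gamma\notin\Gamma:\gamma\geq\delta\}$, the coefficient $\alpha_{\delta-1}$ of \cite{NSurg}. The sublevel sets form a graded root with two leaves, which merge at level $\alpha_{\delta-1}$. This is the central part of N\'emethi's root of $S^3_{-1}(K)$, corresponding to the summands $\mathcal T_0^+\oplus\mathcal T_0(\alpha_{\delta-1})$ in \cite[8.1]{NSurg}.

\subsection{Example.}
The first member of our family is $M_2=S^3_{-1}(T_{4,5}\#T_{4,5}\#T_{6,7})$. Its graph has a vertex with Euler number $-83$, joined to three $(-1)$-vertices. Two of these carry a $(-5)$-vertex and a chain of three $(-2)$-vertices each. The third carries a $(-7)$-vertex and a chain of five $(-2)$-vertices. The weights on the central cube are the following (columns $u_1=-1,0,1$, rows $u_2=1,0,-1$):
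$$\begin{array}{ccc}
\begin{pmatrix}7&7&5\\9&9&7\\8&9&7\end{pmatrix}\quad&
\begin{pmatrix}10&10&8\\10&12&10\\8&10&10\end{pmatrix}\quad&
\begin{pmatrix}7&9&8\\7&9&9\\5&7&7\end{pmatrix}\\[6mm]
u_3=1&u_3=0&u_3=-1
\end{array}$$
The symmetric hexagon $P+JP$ is complete at level $9$, the sphere $\partial Q$ at level $10$, and the centre enters at level $12$. Accordingly $\hh(M_2)=S(-,9,-,1,-,2)$.

By \cite{DHST}, the suitably oriented Brieskorn sphere $\Sigma(2\ell+1,4\ell+1,4\ell+3)$ has class $X_\ell$. So every $\phi_k$ takes the same value on $M_2$ as on
$$\Sigma(19,37,39)\,\#\,\Sigma(5,9,11)\,\#\,\Sigma(3,5,7).$$
The homomorphism $\phi_{1,2}$ equals $1$ on the first manifold and $0$ on the second.

\end{document}
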